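\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\nor}{\mathrm{normal}}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\QJ}{\mathbb Q_J}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\title{Bayesian Estimation under Informative Cluster Sampling\\ with Unrestricted Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le\'on-Novelo and Savitsky obtained a closed form likelihood for an informative cluster sample. They require lognormal inclusion probabilities, with additive location and a variance free of the response, and a response with a tractable moment generating function. We remove these conditions. For every response model we parameterize all distributions of the weights so that the likelihood, including a first stage factor absent from theirs, has no normalizing integral. For the linear random intercept model we then construct a posterior distribution that uses only cluster labels and marginal weights. Its credible intervals have correct asymptotic coverage, uniformly over all weight distributions obeying a moment bound, with both stages informative and bounded cluster sample sizes. Its variance is the local minimax bound at every design with bounded weights and covariates. For a binary response, in contrast, the random effect variance need not be identified.

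\medskip\noindent\textbf{Statement of Significance}\\
Survey files often omit cluster weights and joint inclusion probabilities. When individuals are drawn independently within clusters, we show that a linear mixed model, including both variance components, can be estimated without them and without a model for the published weights. We also determine the best attainable precision.
\end{abstract}

\section{Introduction}

Many survey files are produced in two steps:
\begin{enumerate}
\item[i.] Clusters, or primary sampling units (PSUs), are drawn, PSU $j$ with probability $\pi_{1j}$.
\item[ii.] Individuals are drawn from each selected PSU, individual $i$ with probability $\pi_{i\mid j}$.
\end{enumerate}
The file contains a response $y_{ij}$, covariates $x_{ij}$, the PSU label and a weight $w_{ij}=1/\pi_{ij}$, where $\pi_{ij}\propto\pi_{1j}\pi_{i\mid j}$. The two factors of $\pi_{ij}$ are not released. The analyst wants to fit a population model with a PSU random effect, although the first factor may be related to that effect and the second to the response.

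\citet{LS21}, hereafter LS, model $(y_{ij},\pi_{ij})$ jointly, extending \citet{LS19}. Their main theorem gives the sample likelihood in closed form under a lognormal model for $\pi_{ij}$. They study coverage and robustness by simulation, and leave the weakening of the theorem's conditions as an open problem. We prove three results.
\begin{enumerate}
\item[i.] A closed form likelihood exists for every response model and every distribution of the weights (Theorem~\ref{th:closed}).
\item[ii.] In the linear model, a posterior that specifies no distribution for the weights has uniformly correct asymptotic coverage (Theorem~\ref{th:bvm}).
\item[iii.] For bounded weights and covariates, no procedure has a smaller local minimax risk (Theorem~\ref{th:minimax}). The main step is to determine all unbiased estimating functions of the problem (Lemma~\ref{lem:class}).
\end{enumerate}

The closest results concern single stage sampling. \citet{MTK25} derive semiparametric efficiency bounds with random weights. \citet{MKC26} give a likelihood based posterior, which involves a normalizing integral and a parametric weight model, and a robust bootstrap posterior that can attain the bound. Their models have no cluster effect. For two stage samples, \citet{PMS06} use parametric selection models at both stages. The estimators of \citet{KG03}, \citet{RVH13} and \citet{YRL16} use PSU weights and pairwise inclusion probabilities. The pseudoposterior of \citet{SWS} uses PSU weights and a balance condition within PSUs. \citet{Slud20} shows that, over general informative designs within clusters, single inclusion weights do not identify the parameters of a mixed model. Our positive results hold under the conditional independence of sampled individuals that LS also assume. To our knowledge, neither the efficiency bound nor a procedure attaining it was known in this setting.

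Section~\ref{sec:review} recalls the theorem of LS and Section~\ref{sec:closed} removes its conditions. Section~\ref{sec:uq} treats coverage and optimality. Section~\ref{sec:limits} shows that two of the remaining assumptions cannot simply be dropped. A discussion follows, and the longer proofs are in the Appendix.

\section{Review of LS}\label{sec:review}

We drop the index $j$. Let $\eta$ be the random effect, $f_\theta(y\mid x,\eta)$ the response density, and $\xi$ the collection of PSU level quantities. By Bayes' rule \citep{PKR98}, a sampled individual has density
\begin{equation}\label{eq:bayes}
p_s(y,\pi\mid x,\xi)=\frac{\pi\,p(\pi\mid y,x,\xi)}{E(\pi\mid x,\xi)}\,f_\theta(y\mid x,\eta).
\end{equation}
The difficulty is the denominator, an integral that depends on $\theta$.

\begin{thm}[Theorem 3.1 in LS]\label{th:LS}
Suppose $\log\pi\mid y,x,\xi\sim\nor(g(y,x)+t(x,\pi_{1j}),\sigma_\pi^2)$, where $\sigma^2_\pi$ does not depend on $y$. Put $M_y=E\{e^{g(y,x)}\mid x,\eta\}$. Then
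\[
p_s(y,\pi\mid x,\xi)=\frac{\nor(\log\pi\mid g+t,\sigma_\pi^2)}{\exp(t+\sigma_\pi^2/2)\,M_y}\,f_\theta(y\mid x,\eta).
\]
\end{thm}

This is a closed form when $M_y$ has one. LS multiply these densities over individuals and give the random effects of the sampled PSUs centered normal distributions.

\section{Exact Likelihood with Unrestricted Weights}\label{sec:closed}

\subsection{Population Model and Sampling Design}

Let $\xi$ contain the number $n$ of individuals to be drawn, $1\le n\le\bar n$, and any design variables. It also contains a variable $V$ that has a prescribed distribution and generates the random effect, $\eta=\eta_\theta(V)$; for example, $\eta=\tau V$. All variables take values in standard Borel spaces. Let $P$ be the law of $(\xi,x,y,\pi)$ for an individual chosen at random from the superpopulation. Here $\pi>0$ is a fixed multiple of the marginal inclusion probability, and $E\pi<\infty$. Put $m(\xi)=E(\pi\mid\xi)$ and $c=E(\pi/n)$. We assume:
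\begin{enumerate}
\item[(P)] $V$ has its prescribed distribution and is independent of $x$, and $y\mid x,\xi\sim f_\theta(y\mid x,\eta)$.
\item[(S)] The $J$ sampled PSUs are independent and identically distributed (iid). In each, $\xi$ has law $m(\xi)P(d\xi)/(cn)$. Given $\xi$, the $n$ individuals are iid with law $\pi P(dx,dy,d\pi\mid\xi)/m(\xi)$.
\end{enumerate}
The law of $\xi$ in (S) is forced by the meaning of $\pi$. A PSU of size $N$ contributes $\pi_{1j}n$ individuals in expectation, and this must be proportional to $Nm(\xi)$. The law of $\xi$ across PSUs is proportional to $P(d\xi)/N$, and multiplying it by $\pi_{1j}$ gives (S). A random sample size with law $p(n\mid\xi)$ is covered by appending $n$ to $\xi$ with conditional law $np(n\mid\xi)/E(n\mid\xi)$. Independence within a PSU is exact for Poisson sampling of conditionally iid individuals. For fixed $n$ it is the usual idealization of a large PSU.

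We observe the \emph{record} $O=(z_1,\dots,z_n)$ of each sampled PSU, where $z_i=(x_i,y_i,w_i)$. Write $Q$ for its law and $E_s$ for expectation under (S). Then
\begin{equation}\label{eq:HT}
E_s\{w_1\varphi(z_1)\mid\xi\}=\frac{E\{\varphi(z)\mid\xi\}}{m(\xi)},\qquad
c\,E_s\sum_{i=1}^n w_i\varphi(\xi,z_i)=E\varphi(\xi,z).
\end{equation}
Conversely, take any law of $(\xi,O)$ with conditionally iid $z_i$ and $E_s\sum_i w_i<\infty$. Define $P$ by the second identity, with $c$ the normalizing constant. Then (S) holds, so only (P) has to be checked. In particular, the record laws with a given $\theta$ form a convex set, because a mixture label can be appended to $\xi$.

\subsection{Closed Form for Every Weight Distribution}

The denominator of \eqref{eq:bayes} disappears if selection is expressed through the rank of the response. This device is the representation of skewed distributions of \citet{FS06}. Fix the law of $(\xi,x)$, which does not involve $\theta$. Choose, also without reference to $\theta$:
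\begin{itemize}
\item a constant $c>0$;
\item positive probability densities $b(\xi)$ and $d(x\mid\xi)$ relative to $P(d\xi)$ and $P(dx\mid\xi)$;
\item a positive probability density $a(u\mid x,\xi)$ on $(0,1)$, with distribution function $A$;
\item probability laws $K(\cdot\mid u,x,\xi)$ on $(0,\infty)$ with mean one.
\end{itemize}
Let $F$ be the distribution function of $f_\theta(\cdot\mid x,\eta)$. Suppressing $(x,\xi)$, define
\[
a_\theta(y)=\begin{cases}a(F(y))&\text{if }F(y)=F(y-),\\[3pt]
\dfrac{A(F(y))-A(F(y-))}{F(y)-F(y-)}&\text{otherwise,}\end{cases}
\qquad \mu=c\,n\,b(\xi)\,d(x\mid\xi)\,a_\theta(y).
\]

\begin{thm}\label{th:closed}
Let $f_\theta$ be any model for a real response.

(i) If $\pi=\mu\epsilon$ with $\epsilon\mid y,x,\xi\sim K(\cdot\mid F(y),x,\xi)$, then a sampled PSU has law
\begin{equation}\label{eq:full}
b(\xi)P(d\xi)\prod_{i=1}^n\Big[d(x_i\mid\xi)P(dx_i\mid\xi)\;a_\theta(y_i)f_\theta(y_i\mid x_i,\eta)\,dy_i\;\epsilon_iK(d\epsilon_i\mid F(y_i),x_i,\xi)\Big],
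\end{equation}
where $dy$ is the measure dominating $f_\theta$. In particular, if $K$ has density $k$,
\begin{equation}\label{eq:unit}
p_s(y,\pi\mid x,\xi)=\frac{\pi}{\mu^2}\,k\Big(\frac\pi\mu\,\Big|\,F(y),x,\xi\Big)\,a_\theta(y)\,f_\theta(y\mid x,\eta).
\end{equation}

(ii) Every population law satisfying (P) has this form. When $F$ is continuous, $(c,b,d,a,K)$ is unique up to null sets.
\end{thm}

\begin{proof}
Write $y=F^{-1}(U)$ with $U$ uniform. Almost surely $U=F(y)$ when $y$ is not an atom, and given an atom $y$, $U$ is uniform on $(F(y-),F(y)]$. Thus $a_\theta(y)=E\{a(U)\mid y,x,\xi\}$, which has conditional mean one for every $\theta$. Integrating successively,
\begin{equation}\label{eq:tower}
E(\pi\mid y,x,\xi)=\mu,\quad E(\pi\mid x,\xi)=cnbd,\quad m(\xi)=cnb,\quad E(\pi/n)=c.
\end{equation}
Substitution in (S) gives \eqref{eq:full}, and the change of variable $\pi=\mu\epsilon$ gives \eqref{eq:unit}.

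For (ii), define $c$, $b$ and $d$ by the last three identities in \eqref{eq:tower}. Put
\[
a(u\mid x,\xi)=E\{\pi\mid y=F^{-1}(u),x,\xi\}/E(\pi\mid x,\xi),
\]
and let $K(\cdot\mid u,x,\xi)$ be the law of $\pi/E(\pi\mid y,x,\xi)$ given $y=F^{-1}(u)$, $x$ and $\xi$. These have the required normalizations. The function $a$ is constant on the interval belonging to each atom, and $F^{-1}(F(y))=y$ almost surely, so the construction reproduces $P$. If $F$ is continuous, then $F(y)$ is uniform and \eqref{eq:tower} forces these choices.
\end{proof}

Theorem~\ref{th:LS} is the case $a_\theta=e^g/M_y$, $cnbd=\exp(t+\sigma_\pi^2/2)M_y$, with $K$ lognormal of parameters $(-\sigma_\pi^2/2,\sigma_\pi^2)$. Theorem~\ref{th:closed} does not evaluate an arbitrary integral. It replaces the nuisance parameter by one that varies independently of $\theta$, describes the same laws, and needs no integral. For example, a beta density $a$ and a gamma law $K$ whose shape depends on $u$ give a closed form for a Student-$t$ response. There $M_y$ is infinite for every nonconstant linear $g$.

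\subsection{First Stage Factor in the Lognormal Model}

The factor $b(\xi)$ matters even when the weight model of LS is correct.

\begin{prop}\label{pr:shift}
Let $n$ be constant. Let $x$, $\eta\sim\nor(0,\tau^2)$ and $\eta^\pi\sim\nor(0,\tau_\pi^2)$ be independent, where $x$ includes an intercept and $\xi=(\eta,\eta^\pi)$. Suppose
\[
y\mid x,\xi\sim\nor(x^t\beta+\eta,\sigma^2),\qquad
\log\pi\mid y,x,\xi\sim\nor(\kappa_yy+x^t\kappa_x+\eta^\pi,\sigma_\pi^2).
\]
Under (S), the law of the record given its covariates equals the likelihood of LS, with the intercepts of $\beta$ and $\kappa_x$ increased by $\kappa_y\tau^2$ and $\tau_\pi^2$, respectively.
\end{prop}

\begin{proof}
Here $E(\pi\mid x,\xi)$ is $\exp(\kappa_y\eta+\eta^\pi)$ times a function of $x$. Hence the sampled covariates are independent of $\xi$, and in the sample $\eta$ and $\eta^\pi$ are independent normals with unchanged variances and means $\kappa_y\tau^2$ and $\tau_\pi^2$. The density in Theorem~\ref{th:LS} depends on each random effect only through its sum with the corresponding intercept.
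\end{proof}

So when $\pi$ is proportional to the true inclusion probability and $n$ is fixed, a fit with centered random effects targets $\beta_0+\kappa_y\tau^2$ instead of the intercept $\beta_0$.

\section{Uncertainty Quantification in the Linear Model}\label{sec:uq}

We now take
\[
y\mid x,\xi\sim\nor(x^t\beta+\eta,\sigma^2),\qquad \eta\sim\nor(0,\tau^2),\qquad\theta=(\beta,\sigma^2,\tau^2)\in\mathbb R^{p+2}.
\]
Put $r_i=y_i-x_i^t\beta$ and $v^2=\sigma^2+\tau^2$. Let $\M_C$ be the set of record laws arising from (P) and (S) with
\[
|\theta|\le C,\quad \sigma,\tau\ge C^{-1},\quad Exx^t\ge C^{-1}\Id,\quad Q(n\ge2)\ge C^{-1},\quad E(\pi^2+\pi^{-16}+|x|^{32})\le C.
\]
The exponents are not optimized. The weights may be discrete, and may depend on $y$ and $\eta$ in any way. The lognormal model of LS with bounded covariates satisfies the moment bound for large $C$. We write $Qf$ for $\int f\,dQ$ and $\dBL$ for the bounded Lipschitz distance between laws.

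\subsection{Unbiased Estimating Functions}

Let $h$ have mean zero under $\nor(0,1)$, and let $\gamma$ be arbitrary subject to integrability. Consider
\begin{gather}
\sum_i w_i\,h(r_i/v)\,\gamma(x_i),\label{eq:I}\\
\sum_{\mathrm{perm}}w_1w_2\;h\Big(\frac{r_1-r_2}{\sqrt2\,\sigma}\Big)\,\gamma(n,y_1+y_2,x_1,x_2,z_3,\dots,z_n).\label{eq:II}
\end{gather}
The second sum is over all orderings of the record, and is zero if $n=1$. By \eqref{eq:HT}, \eqref{eq:I} has mean zero. Also by \eqref{eq:HT}, the conditional mean of a term of \eqref{eq:II} given $(\xi,z_3,\dots,z_n)$ is $m(\xi)^{-2}$ times a population mean. That mean is zero, since in the population $r_1-r_2\sim\nor(0,2\sigma^2)$ is independent of $(y_1+y_2,x_1,x_2)$ given $\xi$.

Differences within clusters also underlie the estimators of \citet{KG03} and \citet{RVH13}. The point here is that $w_1w_2$ differs from the pairwise weight by an unknown PSU level factor, and this factor multiplies zero.

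Three particular cases are
\begin{equation}\label{eq:three}
\sum_iw_ix_ir_i,\qquad\sum_iw_i(r_i^2-v^2),\qquad\sum_{i\ne i'}w_iw_{i'}\{(r_i-r_{i'})^2-2\sigma^2\}.
\end{equation}
Setting their means under a law $Q$ to zero and solving successively for $\beta$, $v^2$ and $\sigma^2$ gives an explicit functional $\tilde\theta(Q)$. It equals $\theta$ on $\M_C$, so $\theta$ is identified.

For efficiency we use a complete list of functions. Take $h(z)=\cos tz-e^{-t^2/2}$ or $h(z)=\sin tz$, with $t$ rational. Take $\gamma$ to be the sine or cosine of a rational linear combination of its arguments, multiplied in \eqref{eq:II} by the indicator of a value of $n$. Enumerate the resulting functions, multiply the $l$th by $2^{-l}(1+|t|)^{-2}$, and put \eqref{eq:three} in front. This defines $\Psi_\theta(O)\in\ell^2$, with derivative $\dot\Psi_\theta$ in $\theta$.

For any law $Q$ and $\lambda>0$, evaluate $D=Q\dot\Psi_\theta$ and $\Omega=Q(\Psi_\theta\Psi_\theta^t)$ at $\theta=\tilde\theta(Q)$, and set
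\begin{equation}\label{eq:T}
\I_\lambda(Q)=D^t(\Omega+\lambda)^{-1}D,\qquad
T_\lambda(Q)=\tilde\theta(Q)-\I_\lambda(Q)^{-1}D^t(\Omega+\lambda)^{-1}Q\Psi_{\tilde\theta(Q)}.
\end{equation}
Put $T_\lambda(Q)=0$ where this is undefined. It is a one step version of the regularized moment method of \citet{CF00}. On $\M_C$ we have $T_\lambda(Q)=\theta$ for every $\lambda$. Lemma~\ref{lem:info} shows that
\[
\I(Q)=\lim_{\lambda\downarrow0}\I_\lambda(Q)
\]
is finite and positive definite there.

\subsection{Posterior Distribution and Coverage}

Give the law of the record a Dirichlet process prior \citep{Fer73}, with a finite base measure $\alpha$ that has all moments. With $\QJ$ the empirical law of the records, the posterior is $Q^*\sim\mathrm{DP}(\alpha+J\QJ)$. We also allow $\alpha=0$, the Bayesian bootstrap of \citet{Rub81}. As in \citet{CI03}, inference is based on a functional of $Q^*$, here
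\[
\theta^*=T_{\lambda_J}(Q^*),\qquad\text{with point estimate }\hat\theta=T_{\lambda_J}(\QJ).
\]

\begin{thm}\label{th:bvm}
Let $\lambda_J\to0$ and $J\lambda_J^6\to\infty$. There are matrices $\Sigma_J(Q)$, with eigenvalues bounded above and away from zero, such that uniformly over $Q\in\M_C$:
\begin{enumerate}
\item[(i)] the $\dBL$ distance between the law of $\sqrt J(\hat\theta-\theta)$ and $\nor(0,\Sigma_J(Q))$ tends to zero;
\item[(ii)] the $\dBL$ distance between the posterior law of $\sqrt J(\theta^*-\hat\theta)$ and $\nor(0,\Sigma_J(Q))$ tends to zero in probability;
\item[(iii)] for each $u\neq0$, the coverage of an equal tailed credible interval for $u^t\theta$ tends to its nominal level.
\end{enumerate}
For each fixed $Q\in\M_C$, $\Sigma_J(Q)\to\I(Q)^{-1}$.
\end{thm}

The proof is in Appendix~\ref{app:bvm}. It also applies when $\Psi$ is cut off after $p+2+\lceil\log_2J\rceil$ coordinates, so a posterior draw is a finite matrix computation.

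\subsection{Optimality}

Let $Q_0\in\M_C$ have parameter $\theta_0$, bounded covariates $|x|\le x_+$, and weights in $[w_-,w_+]$, where $0<w_-<w_+<\infty$. Let $\mathcal K$ be the set of values of $n$ under $Q_0$. Let $\mathcal N_\delta$ consist of the record laws $Q$ of the linear model that obey the same bounds on $x$ and $w$, have $n\in\mathcal K$, and satisfy $|\theta-\theta_0|+\dBL(Q,Q_0)<\delta$. A \emph{loss} is a bounded, Lipschitz, symmetric function $L\ge0$ with convex sublevel sets.

\begin{thm}\label{th:minimax}
For every such $Q_0$ and every loss $L$,
\begin{align*}
\lim_{\delta\downarrow0}\liminf_{J\to\infty}\inf_{\check\theta}\sup_{Q\in\mathcal N_\delta}E_QL\{\sqrt J(\check\theta-\theta)\}
&=\lim_{\delta\downarrow0}\limsup_{J\to\infty}\sup_{Q\in\mathcal N_\delta}E_QL\{\sqrt J(\hat\theta-\theta)\}\\
&=\int L\;d\,\nor(0,\I(Q_0)^{-1}),
\end{align*}
where the infimum is over all estimators based on the $J$ records.
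\end{thm}

The proof is in Appendices~\ref{app:class} and~\ref{app:minimax}. The weights need not have a density, and their dependence on the response need not be smooth. With Theorem~\ref{th:bvm}, this shows that the limiting posterior variance is the efficiency bound.

\section{Limits of Marginal Weights}\label{sec:limits}

Independence within PSUs cannot be dropped, in line with \citet{Slud20}. Suppose all weights are equal, $n=2$, and the design draws pairs whose errors are bivariate normal with variances $\sigma^2$ and correlation $\varrho\in(0,1)$. Each draw has the correct marginal law. Yet the record has the same law as under independent draws with variances $(1-\varrho)\sigma^2$ and $\tau^2+\varrho\sigma^2$.

Nor can Theorem~\ref{th:bvm} hold for all response models, even under (S).

\begin{prop}\label{pr:binary}
Let $y$ be binary with $\mathrm{logit}\,P(y=1\mid\xi)=\eta\sim\nor(0,\tau^2)$, and fix any $n$. For each $\tau>0$ and each $\tau'$ close enough to $\tau$, there are designs satisfying (P) and (S), with weights in $\{1,2\}$ and parameters $\tau$ and $\tau'$, whose records have the same law.
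\end{prop}

\begin{proof}
Let $\xi=(\xi_{yw})$ be the sample law of $(y,w)$ in the PSU, a point of the open simplex on four cells. Put $W=\sum_{y,w}w\xi_{yw}$ and $Y=\sum_ww\xi_{1w}$. By \eqref{eq:HT}, the population success probability is $s=Y/W$. Use coordinates $(s,\zeta)\in(0,1)^3$, where $\zeta$ lists the two sample probabilities of $w=2$ given $y$. Let $f_\tau$ be the logit-normal density. After normalization, the measure
\[
\Gamma_{\tau,u}=\{f_\tau(s)+u(s,\zeta)\}W^{-1}\,ds\,d\zeta
\]
is a sample law of $\xi$ with parameter $\tau$ whenever $f_\tau+u>0$ and $\int u\,d\zeta=0$ for all $s$. The record law is determined by the integrals of the polynomials $q(\xi)$ of degree at most $n$.

Restrict $u$ to be bounded and supported on $s\in[1/3,2/3]$, with $\int u\,d\zeta=0$. A polynomial $q$ has $\int uq/W\,ds\,d\zeta=0$ for all such $u$ exactly when $q/W$ is a function of $Y/W$ on that region. Then $q$ is a polynomial in $(W,Y)$ that is homogeneous of degree one, so $q\in\mathrm{span}(W,Y)$. By finite dimensional duality, each linear functional on the polynomials that vanishes at $W$ and $Y$ is represented by some $u$, which can be chosen to depend linearly on the functional.

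The functional $\Gamma_{\tau,0}-\Gamma_{\tau',0}$ vanishes at $W$ and $Y$, because both measures give them the integrals $1$ and $1/2$. It tends to zero as $\tau'\to\tau$. Its representing $u$ therefore satisfies $f_{\tau'}+u>0$ for $\tau'$ near $\tau$. Then $\Gamma_{\tau',u}$ and $\Gamma_{\tau,0}$ agree on all the polynomials, including the constant.
\end{proof}

\section{Discussion}

Theorem~\ref{th:closed} removes the distributional conditions from the theorem of LS and supplies the first stage of the likelihood. Theorems~\ref{th:bvm} and~\ref{th:minimax} show that, in the linear model, calibrated and efficient inference needs neither a weight model nor PSU weights.

Some questions remain open. The prior in Theorem~\ref{th:bvm} is placed on all record laws. We have not proved a Bernstein--von Mises theorem for nonparametric priors confined to the family \eqref{eq:full}. For unbounded weights, including lognormal ones, we have proved coverage but not the minimax lower bound. Stratification, and fixed size sampling of a large fraction of a PSU, are outside (S). Finally, the results of Section~\ref{sec:uq} are asymptotic in $J$ and we report no simulations. With few PSUs, a short list of estimating functions may be preferable.

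\appendix

\section{Score and Information}\label{app:info}

Constants in this appendix and the next are uniform over $\M_C$. Put
\[
B=\Big(1+\sum_i w_i\Big)^2\Big\{1+\sum_i(|x_i|+|y_i|)\Big\}^2.
\]
Near the true $\theta$, the $l$th coordinate of $\Psi_\theta$ and its first two derivatives are bounded by a constant times $2^{-l}B$. We have $(\bar nE\pi^{-1})^{-1}\le c\le E\pi$ and $E_s\sum_i\varphi(z_i)=E(\pi\varphi)/c$. The Cauchy--Schwarz inequality and the moment bound then show that $QB^4$ is bounded.

Let $\dot\ell_0$ and $\dot\ell_i$ be the derivatives in $\theta$, at fixed $\eta$, of $\log\nor(\eta\mid0,\tau^2)$ and $\log f_\theta(y_i\mid x_i,\eta)$. Define $S$ by centering
\begin{equation}\label{eq:S}
\dot\ell_0+\sum_{i=1}^n\dot\ell_i-(n-1)E_s(\dot\ell_1\mid\xi).
\end{equation}
The same moment bounds show that $E_s|S|^2$ is bounded. Let $\U(Q)$ be the closed span of the coordinates of $\Psi_\theta$ in $L^2(Q)$, and let $\tilde S$ be the projection of $S$ on it. Put $\psi_\lambda=-\I_\lambda^{-1}D^t(\Omega+\lambda)^{-1}\Psi_\theta$.

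\begin{lem}\label{lem:info}
For $Q\in\M_C$:
\begin{enumerate}
\item[(a)] $E_s(\Psi_\theta S^t)=-D$.
\item[(b)] As $\lambda\downarrow0$, $\I_\lambda\uparrow\I=E_s\tilde S\tilde S^t$ and $\psi_\lambda\to\I^{-1}\tilde S$ in $L^2(Q)$. Moreover,
\begin{equation}\label{eq:var}
u^t\I u=\sup_{a\in\ell^2}\,(-2a^tDu-a^t\Omega a).
\end{equation}
\item[(c)] For $\lambda\le1$, $\I_\lambda^{-1}$ is bounded and $\Id/E_s|S|^2\le\mathrm{Var}\,\psi_\lambda\le\I_\lambda^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write a function of type \eqref{eq:I} as $\sum_i w_iH_\theta(x_i,y_i)$. Given $\xi$, the terms $\dot\ell_i-E_s(\dot\ell_i\mid\xi)$ with $i\ge2$ are centered and independent of $z_1$. By \eqref{eq:HT}, the covariance of the function with $S$ is $c^{-1}E\{H_\theta(\dot\ell_0+\dot\ell_1)\}$. This equals $-c^{-1}E\dot H_\theta$, by differentiation of the normal identity $E_\theta(H_\theta\mid x)=0$.

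A term $w_1w_2H_\theta$ of \eqref{eq:II} has mean zero given $(\xi,z_3,\dots,z_n)$, so only $\dot\ell_1+\dot\ell_2$ contributes to its covariance with $S$. Under the same conditioning, this contribution is $m^{-2}E\{H_\theta(\dot\ell_1+\dot\ell_2)\}=-m^{-2}E\dot H_\theta$, as required.

(b) Define $G:\ell^2\to L^2$ by $Ga=a^t\Psi_\theta$. Then $\Omega=G^*G$, and $D=-G^*S$ by (a). With $\Pi_\lambda=GG^*(GG^*+\lambda)^{-1}$, we get $\I_\lambda=E_s\{(\Pi_\lambda S)S^t\}$ and $\psi_\lambda=\I_\lambda^{-1}\Pi_\lambda S$. By the spectral theorem, $\Pi_\lambda$ increases strongly to the projection on $\U(Q)$. This gives the limits, using the bound on $\I_\lambda^{-1}$ proved next. Equation \eqref{eq:var} is the variational formula for the squared norm of the projection of $u^tS$.

(c) In the coordinates $(\beta,v^2,\sigma^2)$, the first $p+2$ rows of $D$ are
\[
-\mathrm{diag}\Big(Exx^t/c,\ 1/c,\ 2E_s\sum_{i\ne i'}w_iw_{i'}\Big).
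\]
By H\"older's inequality,
\[
E_s\sum_{i\ne i'}w_iw_{i'}\ge E_s(1_{n\ge2}\,m^{-2})\ge Q(n\ge2)^3/(E_sm)^2,
\]
and $E_sm\le E\pi^2/c$. Hence $\I_\lambda\ge D^tD/(\|\Omega\|+1)$ is bounded below. The upper bound on the variance follows from $\Omega\le\Omega+\lambda$. The lower bound follows from $E_s\psi_\lambda S^t=\Id$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{th:bvm}}\label{app:bvm}

Write $\lambda=\lambda_J$ and $\Sigma_J(Q)=\mathrm{Var}\,\psi_\lambda$. Lemma~\ref{lem:info} gives the eigenvalue bounds and the last assertion. For uniformity, take any sequence $Q=Q_J\in\M_C$ and pass to a subsequence along which $\Sigma_J\to\Sigma$. Stochastic orders refer to the joint law of the data and $Q^*$.

Let $Q^\circ$ denote either $\QJ$ or $Q^*$. If $f$ takes values in a Hilbert space and $\|f\|$ is at most a constant times $B^2$, then
\[
Q^\circ f-Qf=O_P(J^{-1/2}).
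\]
For $\QJ$ this is Chebyshev's inequality. For $Q^*$, use in addition that the posterior mean of $Q^*f$ is $\bar Qf$, where $\bar Q=(\alpha+J\QJ)/(|\alpha|+J)$, and that its total variance is at most $\bar Q\|f\|^2/(J+1)$.

The functional $\tilde\theta$ is a smooth function of finitely many moments, and its denominators are bounded below by the proof of Lemma~\ref{lem:info}(c). So $\tilde\theta^\circ=\tilde\theta(Q^\circ)=\theta+O_P(J^{-1/2})$. The derivative bounds then show that $D^\circ$ and $\Omega^\circ$, computed from $Q^\circ$ as in \eqref{eq:T}, satisfy
\[
\|D^\circ-D\|+\|\Omega^\circ-\Omega\|=O_P(J^{-1/2}).
\]
Put $Z=\I_\lambda^{-1}D^t(\Omega+\lambda)^{-1}$, and define $Z^\circ$ likewise. Then $\|Z\|=O(\lambda^{-1})$. The resolvent identity gives $\I_\lambda(Q^\circ)-\I_\lambda=O_P(\lambda^{-2}J^{-1/2})$, and hence $\|Z^\circ-Z\|=O_P(\lambda^{-3}J^{-1/2})=o_P(1)$. By Taylor's theorem,
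\[
Q^\circ\Psi_{\tilde\theta^\circ}=Q^\circ\Psi_\theta+D^\circ(\tilde\theta^\circ-\theta)+O_P(J^{-1}).
\]
Since $Z^\circ D^\circ=\Id$ and $Q^\circ\Psi_\theta=O_P(J^{-1/2})$, we obtain
\begin{equation}\label{eq:lin}
T_\lambda(Q^\circ)-\theta=Q^\circ\psi_\lambda+o_P(J^{-1/2}).
\end{equation}
Cutting off $\Psi$ as described after the theorem changes $D^\circ$, $\Omega^\circ$ and $Q^\circ\Psi_\theta$ by $O_P(J^{-1})$, and so preserves \eqref{eq:lin}.

Now $Q|\psi_\lambda|^4/J=O(\lambda^{-4}/J)\to0$, so Lyapunov's theorem and \eqref{eq:lin} give (i).

For (ii), write $Q^*=\varepsilon_JQ^\alpha+(1-\varepsilon_J)\mathbb B_J$. Here $\varepsilon_J\sim\mathrm{Beta}(|\alpha|,J)$, $Q^\alpha\sim\mathrm{DP}(\alpha)$, and $\mathbb B_J=\sum_je_j\delta_{O_j}/\sum_je_j$ with $e_j$ iid standard exponential; $\varepsilon_J=0$ if $\alpha=0$. Then $(Q^*-\mathbb B_J)\psi_\lambda=O_P(\lambda^{-1}J^{-1})$. With $\bar e$ the mean of the $e_j$, \eqref{eq:lin} gives
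\[
\sqrt J(\theta^*-\hat\theta)=\frac1{\bar e\sqrt J}\sum_{j=1}^J(e_j-1)\{\psi_\lambda(O_j)-\QJ\psi_\lambda\}+o_P(1).
\]
The fourth moment bound shows that, in probability, the sample covariance of the $\psi_\lambda(O_j)$ tends to $\Sigma$ and $\QJ|\psi_\lambda|^4/J\to0$. Lyapunov's theorem, applied conditionally on the data, proves (ii). As $\Sigma$ is nonsingular, the quantiles of $\sqrt Ju^t(\theta^*-\hat\theta)$ converge in probability to those of $\nor(0,u^t\Sigma u)$. Together with (i), this proves (iii). \qed

\section{All Unbiased Estimating Functions}\label{app:class}

We first record two facts about designs with $w\in[w_-,w_+]$.
\begin{enumerate}
\item[(B1)] On $\{n=k\}$, the sample law of $(\eta,r_1,\dots,r_k)$ is at most a constant times the normal law of the population model. The constant depends only on $w_\pm$ and $\bar n$.
\item[(B2)] $\U(Q)$ contains all functions \eqref{eq:I} and \eqref{eq:II} with $h$ centered and square integrable under $\nor(0,1)$, and $\gamma$ bounded and measurable.
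\end{enumerate}
The first holds because the density ratios in (S) are bounded. For the second, trigonometric polynomials with rational frequencies are dense in $L^2$ of any finite measure on a Euclidean space. Approximate $h$ first, using (B1), and then $\gamma$.

Fix finite sets $\mathcal K$, $\mathcal X$ and $\mathcal W$ of sample sizes, covariate values and positive weights, with $|\mathcal W|\ge2$. Let $\F_\theta$ be the convex set of all record laws with parameter $\theta$ that use only these values. Define $R_\theta\in\F_\theta$ by letting $n$, the $x_i$ and the $w_i$ be uniform, independent of one another and of the normal random effect and errors. By (B1),
\begin{equation}\label{eq:dom}
Q\le C_1R_\theta\qquad\text{for all }Q\in\F_\theta,
\end{equation}
where $C_1$ does not depend on $\theta$.

\begin{lem}\label{lem:class}
Let $\psi\in L^2(R_\theta)$ be symmetric in the individuals of the record. Then $Q\psi=0$ for all $Q\in\F_\theta$ if and only if $\psi\in\U(R_\theta)$.
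\end{lem}

\begin{proof}
Sufficiency follows from \eqref{eq:dom} and the unbiasedness of $\Psi_\theta$. For necessity, use coordinates $(x,r,w)$, and let $\psi_k$ be the restriction of $\psi$ to $n=k$. Let $\chi$ and $\rho$ be uniform on $\mathcal X$ and $\mathcal W$. Put $N_\eta=\nor(\eta,\sigma^2)$ and $\nu_\eta=\chi\otimes N_\eta\otimes\rho$.

We will use the following observation. For a nonempty index set $\mathcal S$, the law of $r_{\mathcal S}$ under $R_\theta$, given all other variables, is normal with equal means and covariance $\sigma^2\Id+\omega11^t$, where $\omega>0$. A multiple of it dominates $N_\eta^{\otimes\mathcal S}$, locally uniformly in $\eta$. Therefore, for $H\in L^2(R_\theta)$, the integral $\int H\,dN_\eta^{\otimes\mathcal S}$ is continuous in $\eta$ for almost every value of the other variables. An almost everywhere identity for each $\eta$ thus holds for all $\eta$ simultaneously. Also, the mean $\bar r_{\mathcal S}$ is complete and sufficient for $\eta$, and the law of $r_{\mathcal S}$ given $\bar r_{\mathcal S}$ is the same in the two cases.

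\emph{Step 1: a linear functional.} Let $\mathcal L$ be the space of bounded measurable $q(x,r,w)$ for which $Mq=\int wq\,d\rho$ depends only on $x$. For $q\in\mathcal L$ with $\inf q>0$, put
\[
\Phi_k(q,\eta)=\frac{\int\psi_k\,q^{\otimes k}\,d\nu_\eta^{\otimes k}}{k\,(\nu_\eta q)^{k-1}},
\]
which is continuous in $\eta$. Take finitely many pairs $(k_l,q_l)$ and bounded positive functions $\omega_l(\eta)$ such that $\sum_l\omega_l(\eta)Mq_l(x)$ is free of $\eta$. Define a design by giving $\xi=(\eta,l)$ a sample law proportional to
\[
\omega_l(\eta)\,k_l^{-1}\,(\nu_\eta q_l)\,\nor(d\eta\mid0,\tau^2),
\]
and drawing $k_l$ individuals from $q_l\nu_\eta/\nu_\eta q_l$. By \eqref{eq:HT}, the population law of $(\eta,l,x,r)$ is proportional to $\omega_l(\eta)Mq_l(x)\,\chi(dx)N_\eta(dr)\,\nor(d\eta\mid0,\tau^2)$. This satisfies (P). Hence
\begin{equation}\label{eq:mix}
\sum_l\int\omega_l(\eta)\,\Phi_{k_l}(q_l,\eta)\,\nor(d\eta\mid0,\tau^2)=0.
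\end{equation}
Suppose $\sum_lc_lMq_l=0$. Compare \eqref{eq:mix} for a large constant $\omega_l=\omega$ and for $\omega_l=\omega+c_l1_{\mathcal E}(\eta)$, with $\mathcal E$ any Borel set. This gives $\sum_lc_l\Phi_{k_l}(q_l,\eta)=0$ for all $\eta$. The vectors $Mq$ span $\mathbb R^{\mathcal X}$. So there are linear functionals $\Lambda_\eta$ on $\mathbb R^{\mathcal X}$, the same for all $k$, with
\[
\Phi_k(q,\eta)=\Lambda_\eta(Mq),\qquad\int\Lambda_\eta\,\nor(d\eta\mid0,\tau^2)=0.
\]
After its denominator is cleared, the first identity equates two homogeneous polynomials in $q$ on an open subset of $\mathcal L$. By polarization and the symmetry of $\psi_k$,
\begin{equation}\label{eq:polar}
\int\psi_k\;q_1\otimes\dots\otimes q_k\;d\nu_\eta^{\otimes k}=\sum_{i=1}^k\Lambda_\eta(Mq_i)\prod_{l\ne i}\nu_\eta q_l\qquad(q_1,\dots,q_k\in\mathcal L).
\end{equation}

\emph{Step 2: removing a function of type \eqref{eq:I}.} Since $|\mathcal W|\ge2$, there is a function $\kappa(w)$ with $\int\kappa\,d\rho=1$ and $\int w\kappa\,d\rho=0$. For one $k\in\mathcal K$, put
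\[
H=\int\psi_k\,w_1^{-1}\kappa(w_2)\cdots\kappa(w_k)\,d\rho^{\otimes k}.
\]
In \eqref{eq:polar} take $q_1=1_{\{x_0\}}(x)/w$. For $l\ge2$, take $q_l$ to be $\kappa(w)$ times any bounded function of $(x,r)$, so that $Mq_l=0$. For almost every $(x_l,r_l)_{l\ge2}$ and all $\eta$, we get
\[
\chi(x_0)\int H(x_0,r_1,x_2,r_2,\dots)\,N_\eta(dr_1)=\Lambda_\eta(1_{\{x_0\}}).
\]
By completeness, $H=H(x_1,r_1)$ almost everywhere. Integration over $\eta$ shows that $H(x_0,\cdot)$ has mean zero under $\nor(0,v^2)$. Thus $\sum_iw_iH(x_i,r_i)$ belongs to $\U(R_\theta)$, by (B2). For every $k$ it satisfies \eqref{eq:polar} with the same $\Lambda_\eta$. After subtracting it from $\psi$, we may assume that $\Lambda_\eta=0$.

\emph{Step 3: the remainder is generated by \eqref{eq:II}.} Choose an orthonormal basis $\phi_0,\phi_1,\dots$ of $L^2(\rho)$ with $\phi_0\propto w$, and expand
\[
\psi_k=\sum_{\mathbf j}H_{\mathbf j}(x,r)\prod_{i=1}^k\phi_{j_i}(w_i).
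\]
Fix $\mathbf j$ and let $\mathcal S=\{i:j_i=0\}$. In \eqref{eq:polar}, let $q_i$ be $\phi_{j_i}(w)$ times an arbitrary function of $x$ if $i\in\mathcal S$, and times an arbitrary bounded function of $(x,r)$ otherwise. All these belong to $\mathcal L$. It follows that $H_{\mathbf j}=0$ if $\mathcal S$ is empty. Otherwise $\int H_{\mathbf j}\,dN_\eta^{\otimes\mathcal S}=0$ for all $\eta$, and completeness gives
\begin{equation}\label{eq:cond}
E_{R_\theta}(H_{\mathbf j}\mid\bar r_{\mathcal S},r_{\mathcal S^c},x)=0.
\end{equation}
In particular $H_{\mathbf j}=0$ if $|\mathcal S|=1$.

Let $|\mathcal S|\ge2$. For distinct $i,i'\in\mathcal S$, consider the products of a centered function of $r_i-r_{i'}$ with a bounded function of $r_i+r_{i'}$, $x$ and the other residuals. Under $R_\theta$ the two factors are independent. So a function of $(x,r)$ orthogonal to all these products is invariant, almost everywhere, under shifts that add a constant to $r_i$ and subtract it from $r_{i'}$. If this holds for all pairs in $\mathcal S$, the function depends only on $(\bar r_{\mathcal S},r_{\mathcal S^c},x)$, and it is orthogonal to $H_{\mathbf j}$ by \eqref{eq:cond}. Therefore $H_{\mathbf j}$ lies in the closed span of the products.

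For each pair in $\mathcal S$, the factor $\prod_l\phi_{j_l}(w_l)$ is $w_iw_{i'}$ times a bounded function of the other weights. So $\psi_k$ is a limit of sums of terms of the form appearing in \eqref{eq:II}. Averaging over orderings and using (B2) gives $\psi\in\U(R_\theta)$.
\end{proof}

\section{Proof of Theorem~\ref{th:minimax}}\label{app:minimax}

We use two results from \citet{vdV98}. First, if a path of laws is differentiable in quadratic mean, so is its image under a measurable map, and the new score is the conditional expectation of the old one (Section 25.5). The second is the local asymptotic minimax theorem (Theorem 25.21). Suppose a parameter is differentiable relative to a tangent set that is a convex cone, with efficient influence function $\tilde\psi$. Then, for any estimator sequence, the supremum over finite sets of paths of the limit inferior of the maximum risk at $t=J^{-1/2}$ is at least $\int L\,d\,\nor(0,E\tilde\psi\tilde\psi^t)$.

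\emph{Upper bound.} For small $\delta$, $\mathcal N_\delta\subset\M_{C'}$ for some $C'$. For fixed $\lambda$ and large $J$, Lemma~\ref{lem:info} gives $\Sigma_J(Q)\le\I_\lambda(Q)^{-1}$. By Theorem~\ref{th:bvm}(i) and Anderson's lemma, the risk of $\hat\theta$ is at most $\int L\,d\,\nor(0,\I_\lambda(Q)^{-1})+o(1)$, uniformly over $\mathcal N_\delta$. The coordinates of $\Psi_\theta$ and $\dot\Psi_\theta$ are continuous, and their envelopes $2^{-l}B$ are summable and uniformly square integrable. So $\I_\lambda(Q)$ is weakly continuous at $Q_0$ within $\mathcal N_\delta$. Let $\delta\downarrow0$ and then $\lambda\downarrow0$.

\emph{Lower bound, Step 1: a nearby finite design that carries little more information.} Fix $\delta,\varepsilon>0$. Round each $x_i$ to a point $x_i'$ of a fine finite subset $\mathcal X$ of its support, and put $y_i'=y_i+(x_i'-x_i)^t\beta$, so that $r_i$ is unchanged. Round the weights independently at random to neighboring points of a fine grid $\mathcal W\ni w_\pm$, with $E(w_i'\mid\xi,O)=w_i$. By \eqref{eq:HT}, the law $Q'$ of the new record $O'$ belongs to $\F_{\theta_0}$. Its score $S'$ is given by \eqref{eq:S} with $x'$ in place of $x$. As the mesh tends to zero, $Q'\to Q_0$ weakly and $\|S'-S\|_2\to0$.

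Let $\psi$ be a finite linear combination of the coordinates of $\Psi_{\theta_0}$. Averaging over the rounding preserves the forms \eqref{eq:I} and \eqref{eq:II}. So $E\{\psi(O')\mid\xi,O\}\in\U(Q_0)$ by (B2), and its norm is at most $\|\psi(O')\|_2$. Consequently
\[
E\{\psi(O')\,u^tS'\}\le\|\psi(O')\|_2\big[\{u^t\I(Q_0)u\}^{1/2}+|u|\,\|S'-S\|_2\big].
\]
Thus $\I(Q')\le\I(Q_0)+(\varepsilon/2)\Id$ for a fine enough mesh. By \eqref{eq:var}, $\I$ is convex on laws with a common parameter. For small $\epsilon>0$, the law
\[
Q_1=(1-\epsilon)Q'+\epsilon R_{\theta_0}
\]
therefore lies in $\mathcal N_{\delta/2}$ and satisfies $\I(Q_1)\le\I(Q_0)+\varepsilon\Id$. By \eqref{eq:dom}, $L^2(Q_1)$ and $L^2(R_{\theta_0})$ have equivalent norms.

\emph{Step 2: paths through $Q_1$.} For a design with record law $Q\in\F_{\theta_0}$, define $Q_\theta\in\F_\theta$ as follows. Multiply its population law by the normal likelihood ratios $\mathrm{LR}_0$ for $\eta$ and $\mathrm{LR}_1$ for $y$, of $\theta$ against $\theta_0$. By (S), the sample law of $(\xi,O)$ is multiplied by a factor proportional to
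\[
\mathrm{LR}_0\,\{E_s(\mathrm{LR}_1\mid\xi)\}^{1-n}\prod_{i=1}^n\mathrm{LR}_i .
\]
Since weights and covariates are bounded, $E_s(\mathrm{LR}_1\mid\xi)$ is bounded above and away from zero, and has bounded derivative near $\theta_0$. By (B1), the derivative of the square root of the factor has a square integrable envelope near $\theta_0$. So the path is differentiable in quadratic mean, and its score is the centered version of \eqref{eq:S}. Applied to $R_{\theta_0}$, the construction gives $R_\theta$.

Hence $Q_{1,\theta}=(1-\epsilon)Q'_\theta+\epsilon R_\theta$ is differentiable in quadratic mean. Its score $S_1$ is a symmetric function of the record. Lemma~\ref{lem:info}(a), applied to each component, gives $Q_1(\Psi_{\theta_0}S_1^t)=-D(Q_1)$. So the projection $\tilde S$ of $S_1$ on $\U(Q_1)$ has variance $\I(Q_1)$.

For $u\in\mathbb R^{p+2}$, $s\ge0$ and $Q''\in\F_{\theta_0}$, consider the path
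\[
(1-ts)\,Q_{1,\theta_0+tu}+ts\,Q''_{\theta_0+tu},\qquad t\downarrow0.
\]
It has parameter $\theta_0+tu$ and lies in $\mathcal N_\delta$ for small $t$. Its density relative to $Q_{1,\theta_0+tu}$ is $1+ts(\varrho_t-1)$, where $\varrho_t=dQ''_{\theta_0+tu}/dQ_{1,\theta_0+tu}$. By \eqref{eq:dom}, $\varrho_t\le C_1/\epsilon$, and $\varrho_t\to\varrho_0$ in probability. The path is therefore differentiable in quadratic mean with score
\[
u^tS_1+s\,(dQ''/dQ_1-1).
\]
These scores form a convex cone, because $\F_{\theta_0}$ is convex.

\emph{Step 3: the efficient influence function.} Work in the space of symmetric mean zero functions in $L^2(Q_1)$. By Lemma~\ref{lem:class}, the orthogonal complement of the functions $dQ''/dQ_1-1$ is exactly $\U(Q_1)$. Hence $\tilde\psi=\I(Q_1)^{-1}\tilde S$ has inner product $u$ with the displayed score. Also, $S_1-\tilde S$ lies in the closed span of the functions $dQ''/dQ_1-1$, so $\tilde\psi$ lies in the closed span of the scores. Thus $\tilde\psi$ is the efficient influence function, and its variance is $\I(Q_1)^{-1}$.

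The minimax theorem and Anderson's lemma now give
\[
\liminf_{J\to\infty}\inf_{\check\theta}\sup_{Q\in\mathcal N_\delta}E_QL\{\sqrt J(\check\theta-\theta)\}\ge\int L\;d\,\nor\big(0,\{\I(Q_0)+\varepsilon\Id\}^{-1}\big).
\]
Letting $\varepsilon\downarrow0$ matches the upper bound. \qed

\end{document}
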